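\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\R{\mathbb R}
\def\cA{\mathcal A}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cS{\mathcal S}
\def\fq{\mathfrak q}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{frontmatter}

\title{Asymptotically stable self-similar kinks in a driven PT-symmetric waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time dynamics near the kink-type self-similar matter waves of the Gross--Pitaevskii equation with quadratic-cubic nonlinearity, PT-symmetric trap and external source. The kinks are labelled by a source strength $0<\nu<1$. We prove that all of them are orbitally stable. They are asymptotically stable under arbitrary small $H^1$ perturbations for every $\nu\le3/4$, and for every larger $\nu$ outside a countable set. The perturbed wave converges locally to a chirped kink that drifts relative to the source. The result includes strong sources, for which the kink has an internal mode, and it uses no spectral assumption or numerical input. The bright, dark and Lorentzian-type waves of one sign are all spectrally unstable.
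\end{abstract}

\begin{keyword}
Matter waves \sep Self-similar solutions \sep Kinks \sep Asymptotic stability \sep Gross--Pitaevskii equation
\end{keyword}
\end{frontmatter}

\section{Introduction}

A Bose--Einstein condensate in a waveguide that is fed by a reservoir is described by a Gross--Pitaevskii (GP) equation with a source term \cite{Paul,Yan}. Pathania, Kaur, Goyal and Kumar \cite{PKGK} studied this equation with quadratic-cubic nonlinearity and a parity-time (PT) symmetric potential. They obtained bright, kink, Lorentzian-type and rational dark self-similar waves, whose width and intensity are set by the trap. They did not examine stability, and a wave can be controlled in practice only if it survives small errors in its preparation.

For the driven cubic equation, the stability of pulses has been studied largely by numerical means \cite{BS,BZ}. For competing nonlinearities without a source, Holmer, Kevrekidis and Pelinovsky \cite{HKP} proved orbital stability of kinks, and their pinning by a potential is treated in \cite{KP}. Travelling fronts of bistable Schr\"odinger systems were constructed variationally in \cite{ABCDS,DS}.

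Asymptotic stability in the energy space is known for kinks of several relativistic scalar fields \cite{KMM17,KMMV,KM}. Recently Chen, Li and Yang \cite{CLY} treated moving kinks with an internal mode, under a repulsivity condition and a Fermi golden rule. It is also known for some bright solitons of undriven Schr\"odinger equations \cite{Martel,CM}. All these equations are Lorentz or Galilean invariant. The source destroys both Galilean and gauge invariance, so a perturbed kink acquires a velocity that no symmetry can remove. We know of no earlier stability theorem for the driven kink.

In this work we prove its asymptotic stability for all source strengths outside a countable set. We take the localized virial functional, and an integration by parts for the nonlinear term, from Kowalczyk, Martel and Mu\~noz \cite{KMM22}. The Darboux transformation is used as in \cite{KMMV,Martel}. Pairing one virial estimate with a linear estimate is an idea of Cuccagna and Maeda \cite{CM}, and momentum is also used to control the velocity in \cite{CLY}. The damping of internal modes by radiation goes back to \cite{Sigal,SW}. What we add is a description of the spectrum for every source strength, a proof of the golden rule for this model, and a far-field estimate that replaces Galilean invariance.

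Section 2 gives the model. Section 3 states and proves the result and applies it to sech-type and Gaussian-type traps. Section 4 concludes.

\section{Model equation}

The dimensionless GP equation of \cite{PKGK} is
\be\label{GP}
i\psi_t=-\tfrac12\psi_{xx}+\tfrac12f(t)x^2\psi+\tfrac i2h(t)\psi+g_1|\psi|^2\psi+g_2(t)|\psi|\psi+s(t)e^{i\theta}.
\ee
Given a positive $C^2$ width $W(t)$ and real constants $a_1,a_2,a_3,k,\sigma$, we take
\begin{gather}
f=-\frac{W''}W,\quad h=-\frac{W'}W,\quad g_1=-a_1,\quad g_2=-\frac{a_2}W,\quad s=\frac{a_3}{W^3},\label{coef}\\
\theta=\frac{W'x^2}{2W}+\frac{kx}W-\Big(\sigma+\frac{k^2}2\Big)\zeta,\qquad \zeta(t)=\int_0^t\frac{dt'}{W(t')^2}.\nonumber
\end{gather}
If $W$ is even, then $f$ is even and $h$ is odd, so the potential is PT-symmetric. The sign of $f$ in \eqref{coef} is the one that substitution requires; it is printed with the opposite sign in \cite{PKGK}.

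\section{Self-similar matter waves}

The substitution $\psi=W^{-1}U(\chi,\zeta)e^{i\theta}$, with $\chi=x/W-k\zeta$, turns \eqref{GP} into
\be\label{red}
iU_\zeta+\tfrac12U_{\chi\chi}+\sigma U+a_1|U|^2U+a_2|U|U=a_3.
\ee
The waves of \cite{PKGK} are real stationary profiles, found after replacing $|U|U$ by $U^2$. For $a_2\ne0$ they solve \eqref{red} only if they are nonnegative. (A nonpositive profile becomes a nonnegative one when the signs of $U,a_2,a_3$ are reversed.) For $a_3\neq0$, the tanh profile of \cite{PKGK} exists and is nonnegative exactly when
\[
a_1<0<a_2,\qquad \nu:=-\frac{27a_1^2a_3}{a_2^3}\in(0,1),\qquad \sigma=\frac{a_2^2(2+\nu)}{9a_1}.
\]
In this case put
\begin{gather}
m=(1-\nu)^{-1/2}>1,\qquad \ell=\frac{a_2}{3|a_1|m},\nonumber\\
U=\ell u,\qquad \xi=\ell|a_1|^{1/2}\chi,\qquad \tau=\tfrac12|a_1|\ell^2\zeta.\label{scale}
\end{gather}
In the theorem and in Sections 3.2--3.5 we write $(x,t)$ for $(\xi,\tau)$, and we reuse the letters of Section 2. Then \eqref{red} becomes
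\be\label{nls}
iu_t+u_{xx}-\big(2|u|^2-6m|u|+6m^2-2\big)u+2m(m^2-1)=0,
\ee
and the kink is $B(x)=m+\tanh x$. The anti-kink is its mirror image.

\begin{theorem}\label{main}
Let $m>1$.

(i) For small $|c|$, Eq.~\eqref{nls} has travelling kinks $K_c(x-ct)$, smooth in $c$, with $K_0=B$ and $K_c-B$ exponentially decaying. If $\delta=\|u(0)-B\|_{H^1}$ is small enough, the solution $u$ is global and
\[
\sup_t\,\inf_y\|u(t,\cdot+y)-B\|_{H^1}\le C\delta .
\]

(ii) There is $m_*\in[2,\,1+3/\sqrt5\,]$ such that $B$ has no internal mode for $m<m_*$ and exactly one for $m>m_*$.

(iii) There is a bounded countable set $\Sigma\subset(2,\infty)$, whose only possible accumulation point is $m_*$, with the following property. If $m\notin\Sigma$ and $\delta$ is small enough, there are $C^1$ functions $y(t),c(t)$ and a number $|c_\infty|\le C\delta$ such that $\dot y(t)\to c_\infty$ and $c(t)\to c_\infty$ as $t\to\infty$. Moreover, for every $R>0$,
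\begin{gather*}
\lim_{t\to\infty}\ \sup_{|x|\le R}|u(t,x+y(t))-K_{c_\infty}(x)|=0,\\
\int_0^\infty\|u(t,\cdot+y(t))-K_{c(t)}\|_{H^1(-R,R)}^4\,dt\le C_R\delta^2.
\end{gather*}
\end{theorem}

The range $m\le2$ is $\nu\le3/4$, and $m_*$ corresponds to a value of $\nu$ below $0.82$. We first deal with the other waves of \cite{PKGK}.

\subsection{Bright, dark and Lorentzian-type waves}

The following argument is familiar from the driven cubic equation \cite{BS,BZ}.

\begin{proposition}\label{pulse}
Let $a_3\ne0$. Every nonconstant stationary solution $U\ge0$ of \eqref{red} with the same limit $U_\infty$ at both ends is spectrally unstable.
\end{proposition}

\begin{proof}
Since $a_3\neq0$, we have $U_\infty>0$. The real part $e$ of a linear perturbation obeys $e_{\zeta\zeta}=-l_-l_+e$, where
\[
l_-=-\tfrac12\partial^2-\sigma-a_1U^2-a_2U,\qquad l_+=-\tfrac12\partial^2-\sigma-3a_1U^2-2a_2U .
\]
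These operators satisfy $l_-U=-a_3$ and $l_+U'=0$.

Let $a_3<0$. At a zero of $U$ we would have $U''=2a_3<0$, so $U>0$. Hence $l_-\ge\inf(|a_3|/U)>0$. The function $U'\in L^2$ changes sign, so it is not a ground state of $l_+$. Thus $l_+$, and with it $l_-^{1/2}l_+l_-^{1/2}$, has negative spectrum.

Let $a_3>0$. At infinity $l_-l_+$ has the symbol $(k^2/2-a_3/U_\infty)(k^2/2+d)$. Here $d\ge0$, because the limit of a homoclinic orbit is not a centre. The symbol is negative for small $k\neq0$, so the essential spectrum is unstable.
\end{proof}

\subsection{Spectrum of the kink}

Identify $u=u_1+iu_2$ with $(u_1,u_2)$ and put $J(u_1,u_2)=(u_2,-u_1)$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm. Eq.~\eqref{nls} reads $u_t=JE'(u)$, where
\begin{gather*}
E=\int\tfrac12|u'|^2+V(u),\\
V(u)=\tfrac12\big(1-(|u|-m)^2\big)^2+2m(m^2-1)(|u|-u_1).
\end{gather*}
Put $T=\tanh x$, $s=\sech^2x$ and $S=\partial+2T$. Then $\cL_0=E''(B)=\mathrm{diag}(L_+,L_-)$, with
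\begin{align*}
L_+&=-\partial^2+4-6s=S^*S,\\
L_-&=-\partial^2+2m^2-2mT-2s=(-\partial+T-m)(\partial+T-m)+m^2-1.
\end{align*}
So $L_->0$, and $L_+\ge0$ has the isolated simple eigenvalue $0$ with eigenfunction $B'$. At $\pm\infty$ the potential of $L_-$ tends to $\mu_\pm=2m(m\mp1)$. The linearized flow is generated by $\cA_0=J\cL_0$.

We use two standard facts about ordinary differential operators whose coefficients converge exponentially at $\pm\infty$ \cite{CL,KaP}. First, at each end there is a basis of solutions asymptotic to those of the limit equation. Second, let $H^j_\kappa=\{f:\cosh(\kappa x)f\in H^j\}$. The operator is Fredholm from $H^2_\kappa$ to $L^2_\kappa$ if no characteristic exponent has real part $\pm\kappa$. Its index equals the index on $L^2$ if no exponent has real part in $[-\kappa,\kappa]$.

Call a function $f$ \emph{admissible} if $f'\in L^2$. This class contains both eigenfunctions and threshold resonances.

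\begin{lemma}\label{spec}
There is $m_*\in[2,1+3/\sqrt5\,]$ such that the nonzero admissible solutions of $(\cA_0-i\varpi)f=0$, $\varpi\in\R$, are as follows.

(a) For $\varpi=0$ they are the multiples of $(B',0)$.

(b) If $m\le2$ or $m<m_*$, there are no others.

(c) If $m>m_*$, the others occur at $\varpi=\pm\omega$, where $4(m^2-1)<\omega^2<4\mu_+$. They are the multiples of an exponentially decaying $Y=(Y_1,iY_2)$, with $Y_1,Y_2$ real, and of $\bar Y$.
\end{lemma}

\begin{proof}
For $\varpi=0$ all exponents are real and nonzero. So $f$ decays, and (a) follows.

Let $\lambda=\varpi^2>0$. The system is $L_-f_2=i\varpi f_1$, $L_+f_1=-i\varpi f_2$. The map $f\mapsto v=Sf_1$ is injective on its solutions, and $Hv=\lambda v$ with $H=SL_-S^*$. Multiplying out gives
\begin{gather*}
H=\partial^4-\partial p\,\partial+q,\qquad p=4+2m^2-2mT,\\
q=8m^2-8mT-4m^2s=4(m^2-1)+4(1-mT)^2 .
\end{gather*}
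Hence all eigenvalues of $H$ exceed $4(m^2-1)$. Its essential spectrum is $[4\mu_+,\infty)$.

The exponents $r$ at $\pm\infty$ solve $(r^2-4)(r^2-\mu_\pm)=\lambda$. The two values of $r^2$ are real and distinct, and the larger exceeds $4$. If $f$ is admissible, then at each end $f$ and $v$ decay exponentially, except that they may tend to constants when $\lambda=4\mu_\pm$. In all cases $v'$ decays.

\emph{Step 1: $\lambda>4\mu_+$ is impossible.} At $+\infty$ only one solution decays, so we may assume $v\sim e^{-rx}$ with $r>2$. With $\tilde v=v''-4v$, the equation $Hv=\lambda v$ becomes
\[
v''=4v+\tilde v,\qquad \tilde v''=2m(m-T)\tilde v+2ms(-v')+(4m^2s+\lambda)v .
\]
The functions $v,-v',\tilde v,-\tilde v'$ are positive near $+\infty$. While all four are positive, each increases as $x$ decreases. So they stay positive, and $v'$ does not decay at $-\infty$. This is a contradiction.

\emph{Step 2: there is at most one solution with $\lambda\le4\mu_+$.} Put $\epsilon=1/m$ and $\tilde p=2-2\epsilon T+4\epsilon^2>0$. The quadratic form of $m^{-2}(H-4\mu_+)$ is
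\[
\fq_\epsilon(v)=\int\epsilon^2v''^2+\tilde p\,v'^2+\big(8\epsilon(1-T)-4s\big)v^2 .
\]
We consider it on the space of $v$ with $v'\in H^1$ and $v\in L^2(-\infty,0)$. Completing a square gives
\be\label{ric}
\int\tilde p\,v'^2\ge\int(-\phi'-\phi^2/\tilde p)v^2
\ee
on any interval at whose ends $\phi v^2$ vanishes.

Suppose $v(0)=0$. On $x<0$ we have $\tilde p\ge2$. Inequality \eqref{ric}, with $2$ in place of $\tilde p$ and $\phi=2s/T$, gives $\int2v'^2\ge\int4sv^2$ there. On $x>0$ take $\phi=\tilde ps/T$. The total coefficient of $v^2$ is then
\[
2\epsilon s^2/T+8\epsilon^2s+4\epsilon(1-T)(2-T-T^2)>0 .
\]
Thus $\fq_\epsilon(v)>0$ if $v(0)=0$ and $v\neq0$. On the other hand, $\fq_\epsilon\le0$ on the span of the eigenfunctions below $4\mu_+$ and the admissible solutions at $4\mu_+$. This span therefore has dimension at most one.

\emph{Step 3: the threshold.} For $\epsilon=1/2$ take $\phi=2(1-T)$ in \eqref{ric} on $\R$. This gives
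\[
\fq_{1/2}(v)\ge\int\frac{2(1-T)^3}{3-T}\,v^2>0\qquad(v\ne0).
\]
For $\epsilon\ge1/4$,
\[
\partial_\epsilon\fq_\epsilon(v)=\int2\epsilon v''^2+(8\epsilon-2T)v'^2+8(1-T)v^2>0 .
\]
Finally, $\fq_\epsilon(1+T)=\frac{32}5\epsilon^2+16\epsilon-8$, which is negative for $m>1+3/\sqrt5$.

Let $m_*$ be the infimum of those $m$ for which $\fq_{1/m}$ takes a negative value. The three facts above show that $m_*$ lies in the stated interval. They also show that the form is strictly positive for $m\le2$ and for $m<m_*$, which proves (b), and that it takes a negative value for every $m>m_*$.

In the last case, cutting off the test function shows that $H$ has an eigenvalue $\omega^2<4\mu_+$. If $v$ is its real eigenfunction, then $Y=(L_-S^*v,\,i\omega S^*v)$ satisfies $\cA_0Y=i\omega Y$. Steps 1 and 2 exclude other solutions.
\end{proof}

This proves Theorem \ref{main}(ii). The internal mode satisfies $L_+Y_1=\omega Y_2$ and $L_-Y_2=\omega Y_1$, so $\langle Y_1,Y_2\rangle>0$. The self-adjoint operator $\cL_0+i\omega J$ is Fredholm, its kernel is spanned by $Y$, and $\langle iJY,Y\rangle\ne0$. By the implicit function theorem, $(\omega,Y)\in\R\times H^2_\kappa$ is locally analytic in $m>m_*$, for small $\kappa$.

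\subsection{Damping of the internal mode}

For $m>m_*$, the source of the second harmonic is $G=\frac14D^3V(B)(Y,Y)=(G_1,iG_2)$, where
\[
G_1=3TY_1^2-(T-m/2)Y_2^2,\qquad G_2=(2T-m)Y_1Y_2 .
\]
The Fermi golden rule is the statement that
\be\label{fgr}
(\cA_0-2i\omega)f+JG=0\quad\text{has no admissible solution.}
\ee

\begin{lemma}\label{golden}
The set $\mathcal F$ of $m>m_*$ for which \eqref{fgr} fails is bounded and has no accumulation point in $(m_*,\infty)$.
\end{lemma}

\begin{proof}
We have $4\omega^2>16(m^2-1)\ge4\mu_-$. So at each end, two exponents of $\cA_0-2i\omega$ are imaginary and nonzero, and the other two are real with $|r|>2$. Take $\kappa\le1/2$ with $Y\in H^2_\kappa$. Then $G=O(e^{-2\kappa|x|})$, and variation of constants shows that every admissible solution in \eqref{fgr} lies in $H^2_\kappa$.

By Lemma \ref{spec}, $m\in\mathcal F$ exactly when the Fredholm operator
\[
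H^2_\kappa\times\mathbb C\to L^2_\kappa,\qquad (f,\beta)\mapsto(\cA_0-2i\omega)f+\beta JG
\]
is not injective. This operator is locally analytic in $m$. After a Lyapunov--Schmidt reduction to a matrix, $\mathcal F$ is locally the common zero set of finitely many analytic minors. Hence $\mathcal F$ is either discrete in $(m_*,\infty)$ or equal to it. It remains to prove \eqref{fgr} for large $m$.

Fix $\kappa=1/2$ and put $R_m=2m^2L_-^{-1}$. The identity
\[
\re\langle\cosh(\kappa x)L_-f,\cosh(\kappa x)f\rangle=\langle L_-\tilde f,\tilde f\rangle-\kappa^2\|\tanh(\kappa x)\tilde f\|^2,\quad \tilde f=\cosh(\kappa x)f,
\]
and the bound $L_-\ge m^2-1$ show that $R_m$ is bounded on $L^2_\kappa$, uniformly for large $m$. Therefore $R_m-1=R_m(1-L_-/2m^2)$ is $O(1/m)$ as a map $H^2_\kappa\to L^2_\kappa$.

The internal mode solves $L_+Y_1=\lambda_mR_mY_1$ with $\lambda_m=\omega^2/2m^2$. The operator $L_+$ has the simple eigenvalue $3$, with eigenfunction $T\sech x$. The implicit function theorem and the uniqueness in Lemma \ref{spec} give $\lambda_m\to3$ and $Y_1\to T\sech x$ in $H^2_\kappa$, after normalization. The equation $L_-Y_2=\omega Y_1$ and its derivative give $Y_2=O(1/m)$ in $H^1_\kappa$.

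Suppose \eqref{fgr} fails along a sequence $m\to\infty$, with solutions $f=(f_1,if_2)$. Then
\[
L_+f_1-2\omega f_2=-G_1,\qquad L_-f_2-2\omega f_1=-G_2 .
\]
Eliminating $f_2$ gives
\[
(L_+-4\lambda_mR_m)f_1=-G_1-\omega m^{-2}R_mG_2\longrightarrow-3T^3s\quad\text{in }L^2_\kappa .
\]
The operator $L_+-12:H^2_\kappa\to L^2_\kappa$ is Fredholm and injective, hence bounded below. So $f_1$ stays bounded in $H^2_\kappa$, and $(L_+-12)f_1\to-3T^3s$. Pair this with the bounded solution
\[
g=(3T^2-3ikT-9)e^{ikx},\qquad k=\sqrt8,
\]
of $(L_+-12)g=0$. We obtain $\int T^3sg=0$.

To evaluate this integral, put $I_n=\int T^nse^{ikx}$. Then $I_0=\pi k/\sinh(\pi k/2)$, and integration by parts gives $(n+2)I_{n+1}=nI_{n-1}+ikI_n$. Hence
\[
(I_1,\dots,I_5)=\big(\tfrac{ik}2,\,-1,\,0,\,-\tfrac35,\,-\tfrac{ik}{10}\big)I_0 .
\]
So $\int T^3sg=3I_5-3ikI_4-9I_3=\frac32ikI_0\ne0$, a contradiction.
\end{proof}

The limiting integral is the golden rule constant of the $\phi^4$ kink \cite{Segur,KMM17}. We define $\Sigma=(\mathcal F\cup\{m_*\})\cap(2,\infty)$.

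\subsection{Drifting kinks and modulation}

A travelling kink solves $E'(K)=cJK'$. Consider the equation $E'(K)-cJK'=\beta K'$ for $\beta\in\R$ and $K-B\in H^2_\kappa$ orthogonal to $(B',0)$, with $\kappa$ small. Its linearization in $(K,\beta)$ at $(B,0)$, $c=0$, is an isomorphism. So it has a smooth branch of solutions for small $c$. Pairing with $K'$ gives $\beta=0$, because $V$ vanishes at both backgrounds. This yields
\be\label{Kc}
K_c=B-ic\,L_-^{-1}B'+O(c^2).
\ee

The potential $V$ is smooth near the range of $B$. So \eqref{nls} is locally well posed near the translates of $B$ in $B+H^1$, and it preserves $H^2$ regularity. It conserves $E$ and the momentum $P(u)=-\int u_2u_1'$. If $\langle e_1,B'\rangle=0$ and $e$ is small in $H^1$, then
\[
E(B+e)-E(B)=\tfrac12\langle\cL_0e,e\rangle+O(\|e\|_{H^1}^3)\gtrsim\|e\|_{H^1}^2 .
\]
The orthogonality can be achieved by a translation. Conservation of $E$ and a continuity argument now prove Theorem \ref{main}(i).

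From now on $m\notin\Sigma$. When there is no internal mode, all terms containing $z$, $Y$ or $G$ are to be omitted.

Put $\cL_c=E''(K_c)-cJ\partial$ and $\cA_c=J\cL_c$. Then $\cA_cK_c'=0$ and $\cA_c\partial_cK_c=-K_c'$. As above, the implicit function theorem continues the internal mode to a solution of $(\cL_c+i\omega_cJ)Y_c=0$. The frequency $\omega_c$ is real, since $\cL_c$ and $iJ$ are self-adjoint and $\langle iJY_c,Y_c\rangle\neq0$. The space
\[
\cN_c=\mathrm{span}\{K_c',\ \partial_cK_c,\ \re Y_c,\ \im Y_c\}
\]
is invariant under $\cA_c$. The form $\langle J\cdot,\cdot\rangle$ is nondegenerate on it for small $c$. Indeed, at $c=0$ the first two vectors are orthogonal to the last two for this form, $\langle Y_1,Y_2\rangle>0$, and
\be\label{dP}
\frac{d}{dc}P(K_c)=\langle JK_c',\partial_cK_c\rangle=\langle L_-^{-1}B',B'\rangle>0 .
\ee

Put $\alpha_0=\frac12\min(2,\sqrt{\mu_+})$. Fix $\kappa<\alpha_0/2$ so small that $B'$, $K_c-B$, $Y_c$ and their derivatives in $x$ and $c$ up to order three are $O(e^{-4\kappa|x|})$. Put $\rho=e^{-\kappa|x|}$.

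By part (i) and the implicit function theorem, there are $C^1$ functions $y,c$ (real) and $z$ (complex) such that
\begin{gather*}
u(t,\cdot+y)=K_c+\varphi+\eta,\qquad \varphi=\re(zY_c),\\
\langle J\eta,n\rangle=0\ \ (n\in\cN_c),\qquad |c|+|z|+\|\eta\|_{H^1}\lesssim\delta .
\end{gather*}
We measure the local size of the perturbation by $b=|z|^2+\|\rho\eta\|$. Substitution gives
\be\label{eta}
\eta_t=\cA_c\eta+(\dot y-c)\eta'+JN(\varphi+\eta)+M,
\ee
where
\begin{align*}
N(e)&=\nabla V(K_c+e)-\nabla V(K_c)-D^2V(K_c)e,\\
M&=(\dot y-c)(K_c+\varphi)'-\dot c\,\partial_c(K_c+\varphi)-\re\big((\dot z-i\omega_cz)Y_c\big).
\end{align*}
Now differentiate the orthogonality conditions in time. The term $\cA_c\eta$ drops out, because $\cN_c$ is invariant. The term $N$ contributes $O(b)$. The three modulation quantities appear with an invertible matrix of coefficients, up to $O(\delta)$. Hence
\be\label{mod}
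|\dot y-c|+|\dot c|+|\dot z-i\omega_cz|\lesssim b .
\ee
With $F(x,\eta)=V(K_c+\varphi+\eta)-V(K_c+\varphi)-\nabla V(K_c+\varphi)\cdot\eta$, Eq.~\eqref{eta} can also be written as
\be\label{eta2}
\eta_t=J(-\eta''+\nabla_\eta F)+\dot y\eta'+\Lambda,\qquad |\Lambda|+|\Lambda'|\lesssim be^{-4\kappa|x|},
\ee
where $\Lambda=JN(\varphi)+M$.

\subsection{Decay of the radiation}

Let $A>2/\kappa$ and $w=(\cosh x)^{-1/A}$. For $t_1>2$ put
\[
\cB=\int_0^{t_1}b^2\,dt,\qquad \cD=\int_0^{t_1}\|(w\eta)'\|^2dt,\qquad \cS=\int_0^{t_1}\|w\eta\|_{H^1}^2dt .
\]
We prove three inequalities between these quantities. No constant depends on $t_1$, and constants written $C$ do not depend on $A$. The size $\delta$ is small depending on $A$. We compute with $H^2$ solutions. The resulting bounds involve only $H^1$ norms and extend by continuous dependence on the data.

\begin{lemma}\label{virial}
$\cD\le C\cB+C_A\delta^2+C\delta\cS$. Moreover, $\frac d{dt}\langle J\eta',\eta\rangle=O(b^2)$.
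\end{lemma}

\begin{proof}
Let $\Phi=\int_0^xw^2$, $D=2\Phi\partial+\Phi'$ and $I=\frac12\langle JD\eta,\eta\rangle$. The operator $JD$ is symmetric, $|\Phi|\le|x|$, and $|I|\le C_A\delta^2$. Since $(\ln w)''=-s/A$, Eq.~\eqref{eta2} and integration by parts give
\begin{align*}
\dot I={}&\int\Big(2|(w\eta)'|^2-\frac sA|w\eta|^2\Big)+\int\Big(\Phi'(\eta\cdot\nabla_\eta F-2F)-2\Phi\,\partial_xF\Big)\\
&+\dot y\int\Phi'J\eta\cdot\eta'+\langle\eta,JD\Lambda\rangle .
\end{align*}
We have $|\eta\cdot\nabla_\eta F-2F|\lesssim\delta|\eta|^2$, $|\partial_xF|\lesssim e^{-4\kappa|x|}|\eta|^2$ and $|\dot y|\lesssim\delta$. Therefore
\[
2\|(w\eta)'\|^2\le\dot I+Cb^2+C\delta\|w\eta\|_{H^1}^2 ,
\]
and we integrate in time. For the second claim, repeat the computation with $\Phi=1$. Only the terms containing $\partial_xF$ and $\Lambda$ remain.
\end{proof}

The term $\delta\cS$ cannot be absorbed by $\cD$, which does not control $\|w\eta\|$. It contains the effect of the drift $\dot y$, which a boost would remove in a Galilean invariant equation. The next lemma controls it by isolating the one wave number that travels with the kink.

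\begin{lemma}\label{far}
$\cS\le C_A(\delta^2+\cB+\cD)$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $A$. Put $\alpha=1/(2A)$ and $b_1=b+\|\rho\eta'\|$, so that $b_1\lesssim b+\|(w\eta)'\|$. We treat the right half-line, with $\mu=\mu_+$. The left one is the same after reflection, with $\mu=\mu_-$.

Let $\chi$ be smooth, equal to $0$ for $x\le0$ and to $1$ for $x\ge1$. By \eqref{mod} and \eqref{eta2}, the function $g=\chi\eta$ satisfies
\be\label{g}
g_t=J\big(-g''+\mathrm{diag}(4,\mu)g\big)+cg'+f,\qquad \|e^{-\alpha x}f\|\lesssim\big\|e^{-\alpha x}|g|^2\big\|+b_1 .
\ee
Here $f$ is supported in $x\ge0$, and we used $|\dot y-c|\,\|\eta'\|\lesssim\delta b$.

\emph{Diagonalization.} Define the Fourier multipliers
\[
\Theta(k)=\Big(\frac{\mu+k^2}{4+k^2}\Big)^{1/2},\qquad \Omega(k)=(\mu+k^2)^{1/2}(4+k^2)^{1/2}.
\]
The symbols $\Theta^{\pm1}-1$ are even, analytic for $|\im k|<2\alpha_0$, and $O(k^{-2})$. So they act by convolution with real kernels of size $O(e^{-\alpha_0|x|})$. Put $a=g_1+i\Theta g_2$. By Young's inequality, $a$ and $g$ have equivalent norms in $e^{\beta x}L^p$ for $|\beta|<\alpha_0$, and so do their derivatives. Eq.~\eqref{g} becomes
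\[
a_t=-i\Omega a+ca'+\tilde f,\qquad \tilde f=f_1+i\Theta f_2 .
\]
Hence $h=e^{-\alpha x}a$ solves an equation with source $e^{-\alpha x}\tilde f$ and symbol $-i\Omega(k-i\alpha)+c(ik+\alpha)$. The real part of this symbol is
\[
\Gamma_c(k)=\alpha\Big(c-k\,\frac{\mu+4+2k^2-2\alpha^2}{\re\Omega(k-i\alpha)}\Big).
\]
The fraction is smooth and positive, and it tends to $2$ at infinity. So for small $c$ the function $\Gamma_c$ has a single zero $k_c=O(c)$, and $|\Gamma_c(k)|\asymp|k-k_c|$.

Put $X=\|(\partial-ik_c)h\|$. We have $|\langle\Gamma_ch,h\rangle|\lesssim\delta^2$ and
\[
\frac d{dt}\langle\Gamma_ch,h\rangle=2\|\Gamma_ch\|^2+2\re\langle\Gamma_ch,e^{-\alpha x}\tilde f\rangle+\alpha\dot c\|h\|^2 .
\]
Therefore
\be\label{X}
\int_0^{t_1}X^2dt\lesssim\delta^2+\int_0^{t_1}\Big(\big\|e^{-\alpha x}|g|^2\big\|^2+b_1^2+b\|h\|^2\Big)dt .
\ee

\emph{The nonlinear term.} Let $Q=\int e^{2\alpha x}|h|^4$. We integrate by parts as in \cite{KMM22}, and use that the derivative of $|h|$ is bounded by $|(\partial-ik_c)h|$:
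\[
2\alpha Q=-\int e^{2\alpha x}(|h|^4)'\le4\|a\|_{L^\infty}Q^{1/2}X .
\]
Thus $Q^{1/2}\lesssim\delta X$. The equivalence of norms in $e^{\alpha x/2}L^4$ gives $\|e^{-\alpha x}|g|^2\|\lesssim\delta X$. Since $g$ is supported in $x\ge0$, the Cauchy--Schwarz inequality also gives
\[
\|h\|^2\lesssim\|e^{-\alpha x}g\|^2\lesssim\big\|e^{-\alpha x}|g|^2\big\|\lesssim\delta X .
\]
For small $\delta$, \eqref{X} now yields $\int X^2\lesssim\delta^2+\int b_1^2$.

\emph{Return to $\eta$.} Since $g(0)=0$ and $\kappa<\alpha_0$, the kernel bound gives $|h(0)|\lesssim b$. Also $|h(x)|\le|h(0)|+|x|^{1/2}X$. Hence $\|e^{-\alpha|x|}h\|_{H^1}\lesssim X+b$. The function $e^{-\alpha x}g$ is recovered from $\re h$ and $\im h$ by the identity plus convolutions with kernels $O(e^{-(\alpha_0-\alpha)|x|})$, and $2\alpha<\alpha_0$. So
\[
\|e^{-2\alpha x}g\|_{H^1}\lesssim X+b .
\]
Finally, $w\asymp e^{-2\alpha|x|}$, and the region $|x|\le1$ is controlled by $b_1$.
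\end{proof}

The third inequality uses Lemmas \ref{spec} and \ref{golden}. Let $\Pi$ be the projection along $\cN_0$ onto $\{f:\langle Jf,n\rangle=0\text{ for }n\in\cN_0\}$. It commutes with $\cA_0$. Put $\tilde G=\Pi JG$. The following lemma is proved by contradiction, as in the classical limiting absorption principle.

\begin{lemma}\label{freq}
For every $\vartheta>0$ there are $A>2/\kappa$ and $C_\vartheta$ with the following property. For all $\varpi\in\R$, $z_\pm\in\mathbb C$ and $f=\Pi f\in H^2(\R;\mathbb C^2)$,
\[
\|\rho f\|^2+\sum_\pm|z_\pm|^2\le\vartheta\|(wf)'\|^2+C_\vartheta\Big(\|wr\|^2+\sum_\pm|(\varpi\mp2\omega)z_\pm|^2\Big),
\]
where $r=(\cA_0-i\varpi)f+z_+\tilde G+z_-\overline{\tilde G}$.
\end{lemma}

\begin{proof}
Suppose not. Then there are counterexamples with $A=C_\vartheta=j\to\infty$, normalized so that the left side equals $1$. They satisfy
\[
\|(w_jf_j)'\|^2\le1/\vartheta,\qquad \|w_jr_j\|\to0,\qquad (\varpi_j\mp2\omega)z_{\pm,j}\to0 .
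\]
In particular $|w_jf_j|\lesssim(1+|x|)^{1/2}$. Along a subsequence, $z_{\pm,j}\to z_\pm$ and $f_j\to f$ locally uniformly, with $f$ admissible. By dominated convergence, $\|\rho f\|^2+\sum|z_\pm|^2=1$ and $\langle Jf,n\rangle=0$ for $n\in\cN_0$.

If $|\varpi_j|\to\infty$, then $z_\pm=0$. Dividing the definition of $r_j$ by $\varpi_j$ shows that $f_j\to0$ as distributions. So $f=0$, a contradiction.

Otherwise we may assume $\varpi_j\to\varpi$. In the limit,
\[
(\cA_0-i\varpi)f+z_+\tilde G+z_-\overline{\tilde G}=0,\qquad(\varpi\mp2\omega)z_\pm=0 .
\]
If $z_+\ne0$, then $\varpi=2\omega$ and $z_-=0$. Now $\tilde G-JG$ lies in the complexification of $\cN_0$, on which $\cA_0-2i\omega$ is invertible. Adding an element of that space to $f/z_+$ therefore contradicts \eqref{fgr}. So $z_+=0$, and $z_-=0$ by conjugation. Lemma \ref{spec} now places $f$ in the complexification of $\cN_0$. Orthogonality gives $f=0$, again a contradiction.
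\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Put $G_0=\frac14D^3V(B)(Y,\bar Y)$. Taylor's formula gives
\[
N(\varphi+\eta)=\re(z^2G)+|z|^2G_0+O\big(\delta|\eta|+\delta|z|^2e^{-4\kappa|x|}\big).
\]
The function $J\Pi JG_0$ is orthogonal to $\ker\cL_0$. Hence there is $\eta_*=\Pi\eta_*\in H^2$ with $\cA_0\eta_*=-\Pi JG_0$. Put $f=\Pi\eta-|z|^2\eta_*$.

We have $|(\cA_c-\cA_0)\eta|\lesssim\delta(|\eta|+|\eta'|)$. The functions $\Pi M$ and $\Pi\eta-\eta$, and their first derivatives, are $O(\delta be^{-4\kappa|x|})$. By \eqref{mod}, $(|z|^2)_t=O(\delta b)$. So \eqref{eta} and \eqref{mod} give
\[
f_t=\cA_0f+\re(z^2\tilde G)+\tilde r,\qquad (z^2)_t=2i\omega z^2+O(\delta b),
\]
with $\|w\tilde r\|\le C_A\delta(\|w\eta\|_{H^1}+b)$. Moreover
\[
b\le C(\|\rho f\|+|z|^2),\qquad \|(wf)'\|\le\|(w\eta)'\|+Cb .
\]

Let $\beta(t)$ be a smooth cutoff with values in $[0,1]$ and bounded derivative, supported in $[0,t_1]$ and equal to $1$ on $[1,t_1-1]$. Apply Lemma \ref{freq} to the Fourier transforms in time of $\beta f$, $\beta z^2/2$ and $\beta\bar z^2/2$, and integrate over the frequency $\varpi$. The two end intervals contribute $O(\delta^2)$. Plancherel's theorem gives
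\be\label{third}
\cB\le C\vartheta(\cD+\cB)+C_\vartheta'\delta^2(1+\cS+\cB),
\ee
with $A=A(\vartheta)$, and with $C$ independent of $\vartheta$.

For $\delta$ small depending on $A$, Lemmas \ref{virial} and \ref{far} give
\[
\cD\le C\cB+C_A\delta^2,\qquad \cS\le C_A(\delta^2+\cB).
\]
Insert these in \eqref{third}. Choose first $\vartheta$ small, which fixes $A$, and then $\delta$ small. We obtain $\cB+\cS\lesssim\delta^2$ uniformly in $t_1$, that is,
\be\label{int}
\int_0^\infty\big(|z|^4+\|w\eta\|_{H^1}^2\big)dt\lesssim\delta^2 .
\ee
This implies the integral bound in the theorem.

The functions $|z|^4$ and $\|\rho\eta\|^2$ are integrable in time. Their derivatives are bounded, since $\eta_t$ is bounded in $H^{-1}$. So both tend to $0$. As $\eta$ is bounded in $H^1$, it tends to $0$ locally uniformly.

Finally, $\langle JK_c',\eta\rangle=0$, and so
\[
P(u)=P(K_c)+\tfrac12\langle J\eta',\eta\rangle+O(|z|).
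\]
The left side is constant. The middle term on the right converges, by Lemma \ref{virial} and \eqref{int}. Hence $P(K_{c(t)})$ converges, and by \eqref{dP} so does $c(t)$. By \eqref{mod}, $\dot y-c\to0$. This completes the proof.
\end{proof}

\subsection{Sech-type and Gaussian-type trapping potentials}

We return to the physical variables. Eq.~\eqref{GP} has the exact solutions
\be\label{phys}
\psi=\frac{\ell}{W(t)}\,K_c(\xi-c\tau)\,e^{i\theta},
\ee
with $\xi,\tau$ given by \eqref{scale}. In the coordinates $(x/W,\zeta)$ they move with velocity $v=k+\frac12c\ell|a_1|^{1/2}$. So the condition $v=k$ found in \cite{PKGK} is not needed once the profile is allowed the chirp \eqref{Kc}.

Theorem \ref{main} applies to \eqref{GP} for every width with $\int_0^\infty W^{-2}dt=\infty$. If $m\notin\Sigma$ and $(W/\ell)e^{-i\theta}\psi$ starts close to $B$ in $H^1(d\xi)$, then
\[
\sup_{|\xi-y(\tau)|\le R}\Big|\frac{W}{\ell}e^{-i\theta}\psi-K_{c_\infty}(\xi-y(\tau))\Big|\longrightarrow0\qquad(t\to\infty).
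\]
The permitted size of the perturbation does not depend on $W$.

The two widths of \cite{PKGK} are $W=a+\sech t$ and $W=a+e^{-t^2}$. For $a>0$ they give the traps
\[
f=\frac{\sech t\,(2\sech^2t-1)}{a+\sech t}\qquad\text{and}\qquad f=\frac{2-4t^2}{1+ae^{t^2}} .
\]
In both cases $\zeta\ge t/(1+a)^2$ for $t\ge0$, so the theorem applies. Since $W$ decreases from $1+a$ to $a$, the kink is compressed by the factor $(1+a)/a$ and its intensity is multiplied by $(1+a)^2/a^2$. This amplification can be made as large as desired without loss of stability. The perturbed front tends to a kink between the densities $\ell^2(m\pm1)^2/a^2$.

\section{Conclusion}

Among the self-similar waves of \cite{PKGK} that solve the driven quadratic-cubic GP equation, the pulses are spectrally unstable and the kinks are orbitally stable. The kinks are also asymptotically stable, for every source strength $\nu\le3/4$ and for all larger strengths outside a countable set. A small perturbation, including any excitation of the internal mode, is radiated away from the front and leaves only a displacement and a small drift velocity.

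We have not decided asymptotic stability at the threshold $m_*$, or whether the set $\mathcal F$ is empty. Pulses that change sign, which the formulas of \cite{PKGK} do not describe, are not covered by Proposition \ref{pulse}.

\end{document}
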